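\documentclass[a4paper,11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathcal{C}}
\newcommand{\defi}[1]{\emph{#1}}

\title{Four colors suffice for triangle-free graphs\\ with no even hole $\geq 6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every triangle-free graph with no induced cycle of even length at least 6 is 4-colorable, and in fact has circular chromatic number less than 4. The previous bound, due to Lagoutte, was $12\cdot 10^{18}$, and the conjectured value is 3. We obtain the optimal bound 3 when 5-holes, or holes of length divisible by three, are also excluded. The proof combines a decomposition of these graphs along double star cutsets with an edge labelling that can be glued across such cutsets.
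\end{abstract}

\section{Introduction}

All graphs are finite and simple. A \emph{hole} is a chordless cycle on at least four vertices, and it is \emph{even} or \emph{odd} according to its length. We write $\chi(G)$ for the chromatic number of $G$ and $\omega(G)$ for its clique number. Following Gy\'arf\'as \cite{Gyarfas}, a hereditary class is \emph{$\chi$-bounded} if $\chi$ is bounded by a function of $\omega$ on this class. Scott and Seymour \cite{SSConsecutive, SSResidues} showed that excluding the holes in any one residue class of lengths gives a $\chi$-bounded class. Results of this generality come with very large bounds, and the true chromatic number of such classes is seldom known.

When all even holes are excluded, the situation is well understood. Such graphs satisfy $\chi\leq 2\omega-1$ \cite{Bisimplicial}. In particular the triangle-free ones are 3-colorable, which goes back to Markossian, Gasparian and Reed \cite{MGR}, and their structure was described by Conforti, Cornu\'ejols, Kapoor and Vu\v{s}kovi\'c \cite{CCKVTriangle}. These colorings come from vertices of small degree. As soon as holes of length 4 are allowed, the class contains all complete bipartite graphs and this argument is lost. The first bound in this setting is the following, whose constant appears in the concluding remark of \cite{Lagoutte}.

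\begin{theorem}[Lagoutte \cite{Lagoutte}] \label{th:lagoutte}
Every triangle-free graph $G$ with no even hole of length at least 6 satisfies $\chi(G)\leq 12\cdot 10^{18}$.
\end{theorem}

The same paper gives $\chi(G)\leq 435122$ when $G$ also has no 5-hole. We are not aware of any improvement of either bound. Randerath and Schiermeyer \cite{RS} had earlier shown that three colors are enough if every induced cycle has length 4 or 5.

Wu, Xu and Xu conjectured (see \cite{Chen}) that for every $\ell\geq 2$, graphs of girth $2\ell$ with no longer even hole are 3-colorable. This was proved by Chen \cite{Chen} for $\ell\geq 5$, and by Wang and Wu \cite{WangWu} for $\ell=4$. Both proofs find a vertex of degree two or a clique cutset, which, as Chen points out, cannot be done for $\ell=2$. The case $\ell=2$ asserts that the constant in Theorem~\ref{th:lagoutte} should be 3.

\paragraph{Contribution} We come within one color of this value. For integers $p\geq 2q>0$, a \defi{$(p,q)$-coloring} is a map $c:V(G)\to\{0,\ldots,p-1\}$ such that $q\leq |c(u)-c(v)|\leq p-q$ for every edge $uv$. The \defi{circular chromatic number} $\chi_c(G)$ is the infimum of $p/q$ over all such colorings. If $\chi_c(G)<k$ for an integer $k$, then $\chi(G)\leq k$, as one sees by coloring $v$ with $\lfloor c(v)/q\rfloor$.

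\begin{theorem} \label{th:main}
Every triangle-free graph $G$ with no even hole of length at least 6 is 4-colorable. More precisely, if $g\geq 5$ is odd and $G$ has no odd cycle of length less than $g$, then
\[ \chi_c(G)<2+\frac{2}{g-4}\ . \]
\end{theorem}

For comparison, the cycle of length $g$ has circular chromatic number $2+2/(g-1)$. Taking $g=7$ replaces the bound $435122$ by 3, which is optimal. Three colors are actually enough under weaker assumptions. Let $\Theta$ be the graph made of an 8-cycle and one chord joining opposite vertices, that is, two 5-holes glued along an edge.

\begin{theorem} \label{th:three}
Let $G$ be a triangle-free graph with no even hole of length at least 6. If $G$ has no induced $\Theta$, or if $G$ has no hole of length divisible by 3, then $\chi_c(G)<3$, and so $G$ is 3-colorable.
\end{theorem}

The second case contains the result of \cite{RS}. We do not settle whether three colors always suffice.

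\medskip

Let us fix some notation. We call $\C$ the class of triangle-free graphs with no even hole of length at least 6. A \defi{square} is a hole of length 4, and $|P|$ is the length of a path or cycle $P$. Two disjoint sets are \defi{anticomplete} if no edge joins them. For a set $Z$ of vertices, $N(Z)$ is the set of vertices outside $Z$ with a neighbor in $Z$, and $N[Z]=Z\cup N(Z)$. For an edge $uv$ we write $N[uv]=N(u)\cup N(v)$. A vertex $s$ \defi{covers} another vertex $b$ if $N(b)\subseteq N(s)$.

Let $C$ be a hole. The connected components of $G\setminus N[C]$ are the \defi{pockets} of $C$, and $C$ is \defi{dominating} if it has none. For $x\notin C$, we write $N_C(x)$ for the set of neighbors of $x$ on $C$. We say that $x$ is \defi{single at $v$} if $N_C(x)=\{v\}$, and \defi{multiple} if $|N_C(x)|\geq 2$. The neighbors of a multiple vertex $x$ cut $C$ into paths, the \defi{sectors} of $x$. In a triangle-free graph each sector forms a hole with $x$, called a \defi{sector hole}. Hence in a graph of $\C$, every sector has odd length or length 2.

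A \defi{separation} is a partition $(A,S,B)$ of $V(G)$ in which $A$ and $B$ are non-empty and anticomplete. It is \defi{tame} if $|S|\leq 1$, or if $S$ contains an edge $uv$ such that
\begin{itemize}
\item $S\subseteq N[uv]$, and
\item there is no square $pxqz$ with $p\in A$, $q\in B$, $x\in N(u)$ and $z\in N(v)$.
\end{itemize}
In a triangle-free graph, a separation is tame whenever $S$ induces a complete bipartite graph with both sides non-empty. Indeed, for any edge $uv$ of $S$, vertices $x$ and $z$ as above would lie on different sides of $S$ and form a triangle with $p$. Tame separations thus include Chv\'atal's star cutsets \cite{Chvatal}, and they are a restricted form of the double star cutsets used in \cite{CCKVDecomposition} for even-hole-free graphs.

Colorings do not glue well along these cutsets, so we glue another object, which is our main tool. A \defi{labelling} $\varphi$ of $G$ assigns an odd integer $\varphi(uv)$ to every ordered pair of adjacent vertices, with $\varphi(vu)=-\varphi(uv)$. For a cycle $W$ traversed in a given direction, $\varphi(W)$ is the sum of the labels along $W$. It has the same parity as $|W|$, and its absolute value does not depend on the direction. The idea of deducing a coloring from bounds on such sums is due to Minty \cite{Minty}, and to Goddyn, Tarsi and Zhang \cite{GTZ} for circular colorings. Gerards \cite{Gerards} characterized the graphs with an orientation in which every cycle has imbalance at most one. Here we only need to control the holes, and we allow the sum to grow with the length.

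The proof goes as follows.

\begin{enumerate}[label=(\roman*)]
\item \label{step1} The neighbors of a pocket of an odd hole attach to the hole close to each other (Lemmas~\ref{lem:pair} and~\ref{lem:vertex}).
\item \label{step2} Using \ref{step1}, if there is no tame separation, then the pockets of a shortest non-dominating odd hole are single vertices (Lemmas~\ref{lem:edge} and~\ref{lem:pocket}). We deduce that all odd holes are dominating (Lemma~\ref{lem:structure}).
\item \label{step3} A graph whose odd holes are dominating has a labelling with small sums on all holes (Lemmas~\ref{lem:wheel} and~\ref{lem:base}).
\item \label{step4} Such labellings can be glued along a tame separation, so they exist for every graph of $\C$ (Lemmas~\ref{lem:glue} and~\ref{lem:exist}).
\item \label{step5} A labelling with small sums gives a circular coloring (Lemma~\ref{lem:color}).
\end{enumerate}

\section{Forbidding tame separations}
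\label{sec:structure}

The goal of this section is the following decomposition result.

\begin{lemma} \label{lem:structure}
If $G\in\C$ has no tame separation, then every odd hole of $G$ is dominating.
\end{lemma}

We begin with step \ref{step1}. In the next two lemmas, $G$ is any graph of $\C$ and $C=v_0v_1\cdots v_{n-1}$ is an odd hole, with indices taken modulo $n$. Note that if $B$ is a pocket of $C$, then every vertex of $N(B)$ lies outside $C$ and is either single or multiple.

\begin{lemma} \label{lem:pair}
Let $B$ be a pocket of $C$ and let $x,z$ be distinct vertices of $N(B)$.
\begin{enumerate}[label=(\alph*)]
\item If $x$ and $z$ are multiple and non-adjacent, then they have a common neighbor on $C$.
\item If $x$ is single at $v_i$ and is not adjacent to $z$, then $z$ is adjacent to $v_i$, or $z$ is adjacent to both $v_{i-1}$ and $v_{i+1}$, or $z$ is single at one of $v_{i-1}, v_{i+1}$.
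\item If $x$ is single at $v_i$, then $z$ has a neighbor in $\{v_{i-1},v_i,v_{i+1}\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
There is nothing to prove if $x$ and $z$ have a common neighbor on $C$, or if they are single at two adjacent vertices, so assume that neither happens. The neighbors of $x$ and $z$ cut $C$ into arcs. Call an arc a \defi{link} if it joins a neighbor of $x$ to a neighbor of $z$. The number of links is even and positive. Every link has length at most $n-2$, so it is an induced path.

Suppose first that $x$ and $z$ are non-adjacent, and let $P$ be an induced $xz$-path with interior in $B$. Each link forms with $P$ a hole of length at least 5, which must be odd. Hence all links have the same parity, and their total length is even. Since $n$ is odd, some arc is not a link.

Let $M$ be a maximal path made of consecutive arcs that are not links, and let $L$ and $L'$ be the links just before and after $M$. The ends of $M$ are adjacent to the same vertex $w\in\{x,z\}$, so $|M|\geq 2$. Let $w'$ be the other vertex of $\{x,z\}$. If $w'$ is multiple, then the ends of $L$ and $L'$ outside $M$ are distinct, and they are non-adjacent because $G$ is triangle-free. Then $L$ and $L'$ are anticomplete, and together with $x$ and $z$ they form an even hole of length at least 6. Thus $w'$ is single. Now $L\cup L'$ is a sector of $w$ of even length, so it has length 2. This proves (a) and (b), and also (c) when $x$ and $z$ are non-adjacent.

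Suppose now that $x$ is single at $v_i$ and adjacent to $z$. Two links start at $v_i$. If both have length at least 2, then their union is $C$ or a sector of $z$ of length at least 4, so it has odd length. One of the two links then has odd length at least 3, and forms with the edge $xz$ an even hole of length at least 6. Hence one link has length 1, which proves (c).
\end{proof}

More can be said when the pocket has only one vertex.

\begin{lemma} \label{lem:vertex}
Let $\{b\}$ be a pocket of $C$ such that no vertex of $C$ covers $b$.
\begin{enumerate}[label=(\alph*)]
\item There is an edge $uv$ of $C$ such that $N(b)\subseteq N[uv]$.
\item If some $p\in N(b)$ satisfies $N_C(p)=\{v_{i-1},v_{i+1}\}$, then some neighbor of $b$ is single at $v_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $N(b)$ is stable. We first show that it contains a single vertex. Suppose not, and let $X$ be a minimal subset of $N(b)$ with no common neighbor on $C$. By Lemma~\ref{lem:pair}(a), $X$ contains three distinct vertices $x_1,x_2,x_3$. For $j=1,2,3$, some $s_j\in C$ is adjacent to every vertex of $X$ except $x_j$. Any two of $s_1,s_2,s_3$ have a common neighbor, so they are non-adjacent. Then $x_1s_3x_2s_1x_3s_2$ is a 6-hole, a contradiction.

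Let $t\in N(b)$ be single at $v_j$. By Lemma~\ref{lem:pair}(b), every neighbor of $b$ is adjacent to $v_j$, or adjacent to both $v_{j-1}$ and $v_{j+1}$, or single at one of these two. By Lemma~\ref{lem:pair}(c), $N(b)$ does not contain both a vertex single at $v_{j-1}$ and a vertex single at $v_{j+1}$. So (a) holds with one of the edges $v_{j-1}v_j$ and $v_jv_{j+1}$.

For (b), we may take $i=0$. By Lemma~\ref{lem:pair}(b) applied with $z=p$, every single vertex of $N(b)$ is single at $v_{-1}$, $v_0$ or $v_1$. Suppose that none is single at $v_0$. By symmetry we may assume that $t$ is single at $v_1$. Since $v_1$ does not cover $b$, some $x\in N(b)$ is not adjacent to $v_1$. This vertex is single neither at $v_0$ nor at $v_2$, so by the previous paragraph it is adjacent to both. By Lemma~\ref{lem:pair}(a), $x$ and $p$ have a common neighbor on $C$. This neighbor is $v_{-1}$ or $v_1$, and it forms a triangle with $x$ and $v_0$, a contradiction.
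\end{proof}

We turn to step \ref{step2}. For the rest of this section, suppose that $G$ is a counterexample to Lemma~\ref{lem:structure}. Let $n$ be the minimum length of a non-dominating odd hole of $G$, and call \defi{short pocket} any pocket of a hole of length $n$.

No vertex of $G$ covers another one. Indeed, suppose that $s$ covers $b$, and let $S=N(b)\cup\{s\}$. Since $G$ is not bipartite, it has a vertex outside $S\cup\{b\}$. As $S$ is a single vertex or induces a star, we get a tame separation. Consequently, Lemma~\ref{lem:vertex} applies to every one-vertex pocket of an odd hole of $G$.

\begin{lemma} \label{lem:edge}
Let $uv$ be an edge, and let $L$ be a connected component of $G\setminus N[uv]$ with at least two vertices. If every short pocket properly contained in $L$ has only one vertex, then $L$ is the only connected component of $G\setminus N[uv]$.
\end{lemma}

\begin{proof}
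Suppose that the union $L'$ of the other components is non-empty. The separation $(L,N[uv],L')$ is not tame, so there is a square $pxqz$ with $p\in L$, $q\in L'$, $x\in N(u)$ and $z\in N(v)$. Then $C'=qxuvz$ is a 5-hole, and $N_{C'}(p)=\{x,z\}$.

Let $b$ be a neighbor of $p$ in $L$. It is adjacent to none of $u,v,q$ because it lies in $L$, and to neither $x$ nor $z$ because $G$ is triangle-free. Hence $C'$ is not dominating, and $n=5$. The pocket of $C'$ containing $b$ is a short pocket included in $L\setminus\{p\}$, so it is $\{b\}$. By Lemma~\ref{lem:vertex}(b), $b$ has a neighbor $t$ with $N_{C'}(t)=\{q\}$. Now $btq$ is a path from $L$ to $L'$ in $G\setminus N[uv]$, a contradiction.
\end{proof}

\begin{lemma} \label{lem:pocket}
Every short pocket has only one vertex.
\end{lemma}

\begin{proof}
Suppose not, and let $B$ be inclusion-wise minimal among the short pockets with at least two vertices. Let $C=v_0\cdots v_{n-1}$ be a hole of which $B$ is a pocket, and let $X=N(B)$. The words single and multiple refer to $C$.

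\medskip
\noindent (1) \emph{Every multiple vertex $w$ satisfies $N_C(w)=\{v_{i-1},v_{i+1}\}$ for some $i$.}

If $w$ has at least three neighbors on $C$, then it has an odd sector of length at most $n-4$, which gives an odd hole shorter than $C$. Since $B$ contains an edge, some vertex of $B$ is not adjacent to $w$. So this shorter hole is not dominating, contrary to the choice of $n$. Hence $w$ has two sectors, and the even one has length 2.

\medskip
\noindent (2) \emph{If two multiple vertices $x,z\in X$ have exactly one common neighbor $v_i$ on $C$, then some vertex of $X$ is single at $v_i$.}

By (1), we may assume that $i=0$, $N_C(x)=\{v_{-2},v_0\}$ and $N_C(z)=\{v_0,v_2\}$. The vertices $x$ and $z$ are non-adjacent. Let $P$ be an induced $xz$-path with interior in $B$. It forms a hole of length $|P|+n-2\geq 5$ with the path $v_2v_3\cdots v_{n-2}$, so $|P|$ is even. It also forms a hole with $v_0$, so $P=xpz$ for some $p\in B$.

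Let $C'$ be the hole of length $n$ obtained from $C$ by replacing $v_{-1}$ with $x$ and $v_1$ with $z$. We claim that $X\subseteq N[C']$. A vertex $t\in X\setminus N[C']$ is adjacent to neither $x$ nor $z$, and $N_C(t)\subseteq\{v_{-1},v_1\}$. By Lemma~\ref{lem:pair}(a) it is single, say at $v_1$ by symmetry. Then $t$ and $x$ contradict Lemma~\ref{lem:pair}(b), which proves the claim.

Let $b$ be a neighbor of $p$ in $B$. It has no neighbor on $C'$. By the claim, the pocket of $C'$ containing $b$ is included in $B\setminus\{p\}$, so it is $\{b\}$ by minimality. Since $N_{C'}(p)=\{x,z\}$, Lemma~\ref{lem:vertex}(b) gives a neighbor $t$ of $b$ with $N_{C'}(t)=\{v_0\}$. As $G$ is triangle-free, $t$ is adjacent to neither $v_{-1}$ nor $v_1$. So $t$ belongs to $X$ and is single at $v_0$.

\medskip
\noindent (3) \emph{Some vertex of $X$ is single.}

Otherwise, by (2) and Lemma~\ref{lem:pair}(a), two vertices of $X$ are non-adjacent if and only if they have the same neighbors on $C$. Hence $G[X]$ is complete multipartite, with at most two parts. If there are two parts, let $S=X$. If not, let $S=X\cup\{s\}$, where $s\in C$ is adjacent to all of $X$. In both cases $(B,S,V(G)\setminus(B\cup S))$ is a tame separation, a contradiction.

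\medskip
\noindent (4) \emph{There is an edge $uv$ of $C$ such that $X\subseteq N[uv]$.}

By (3), we may assume that some $t\in X$ is single at $v_0$. If neither $v_{-1}v_0$ nor $v_0v_1$ works, then by Lemma~\ref{lem:pair}(c) there are $x,z\in X$ whose only neighbors in $\{v_{-1},v_0,v_1\}$ are $v_1$ and $v_{-1}$, respectively. By Lemma~\ref{lem:pair}(c) again, they are not both single.

Suppose that both are multiple. By Lemma~\ref{lem:pair}(b) both are adjacent to $t$, so they are non-adjacent. But $N_C(x)=\{v_1,v_3\}$ and $N_C(z)=\{v_{-1},v_{-3}\}$ are disjoint because $n$ is odd and at least 5. This contradicts Lemma~\ref{lem:pair}(a).

By symmetry, we may therefore assume that $x$ is single at $v_1$ and $N_C(z)=\{v_{-1},v_{-3}\}$. By Lemma~\ref{lem:pair}(c), $z$ has a neighbor in $\{v_0,v_1,v_2\}$, so $n=5$ and $N_C(z)=\{v_2,v_4\}$. The same lemma, applied to $t$ and to $x$, shows that every single vertex of $X$ is single at $v_0$ or $v_1$.

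Let $Z$ be the set of all $z'\in X$ with $N_C(z')=\{v_2,v_4\}$, and suppose that some $w\in X\setminus Z$ has a non-neighbor $z'\in Z$. By Lemma~\ref{lem:pair}(b), $w$ is not single. So by Lemma~\ref{lem:pair}(a), $w$ and $z'$ have a common neighbor on $C$, and only one since $w\notin Z$. Then (2) gives a vertex of $X$ which is single at $v_2$ or $v_4$, and this is impossible. Hence $X$ induces a complete bipartite graph with sides $Z\ni z$ and $X\setminus Z\ni t$. This gives a tame separation $(B,X,V(G)\setminus N[B])$, a contradiction. So (4) holds.

\medskip
By (4), $B$ is a connected component of $G\setminus N[uv]$. It is not the only one, since $C$ has a vertex outside $N[uv]$. By the minimality of $B$, this contradicts Lemma~\ref{lem:edge}.
\end{proof}

We can now complete step \ref{step2}.

\begin{proof}[Proof of Lemma \ref{lem:structure}]
Let $C$ be a non-dominating hole of length $n$. By Lemma~\ref{lem:pocket} it has a pocket $\{b\}$, and by Lemma~\ref{lem:vertex}(a) it has an edge $uv$ with $N(b)\subseteq N[uv]$. Let $D=V(G)\setminus N[uv]$. This set contains the isolated vertex $b$ of $G[D]$ and a subpath of $C$ on $n-4$ vertices, so $G[D]$ is disconnected. By Lemmas~\ref{lem:edge} and~\ref{lem:pocket}, $D$ is a stable set. In particular $n=5$, and we write $C=x_0uvz_0q$ with $q\in D$.

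For $p\in D$, let $N_u(p)=N(p)\cap N(u)$ and $N_v(p)=N(p)\cap N(v)$. These two sets partition $N(p)$, and both are non-empty since neither $u$ nor $v$ covers $p$. We need the following fact.

\medskip
\noindent $(*)$ \emph{If $p,p'\in D$ have a common neighbor, then $N_u(p)$ and $N_u(p')$ are comparable for inclusion, and so are $N_v(p)$ and $N_v(p')$.}

\medskip
\noindent By symmetry, assume that the common neighbor $z$ is in $N(v)$. If there were $x\in N_u(p)\setminus N_u(p')$ and $x'\in N_u(p')\setminus N_u(p)$, then $pxux'p'z$ would be a 6-hole. So $N_u(p)$ and $N_u(p')$ are comparable. Being non-empty, they intersect, and the same argument with $u$ and $v$ exchanged proves $(*)$.

Let $A$ be the set of vertices of $D$ that have a neighbor in $N(b)$; it contains $b$. We have $x_0\in N_u(q)\setminus N_u(b)$ and $z_0\in N_v(q)\setminus N_v(b)$. If $q$ were in $A$, it would cover $b$ by $(*)$. Hence $D\setminus A$ is non-empty.

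Let $p\in A$. Either $p=b$ or $p$ does not cover $b$, so by $(*)$ one of $N_u(p)$ and $N_v(p)$ is included in $N(b)$. If $p'\in D$ has a common neighbor with $p$, then by $(*)$ it has a neighbor in both $N_u(p)$ and $N_v(p)$, and therefore $p'\in A$. Thus no vertex of $A$ has a common neighbor with a vertex of $D\setminus A$. The separation $(A,N[uv],D\setminus A)$ is then tame, a contradiction.
\end{proof}

\section{General case}
\label{sec:general}

We now prove Theorems~\ref{th:main} and~\ref{th:three}. They use the same construction with different bounds on the sums, so we first state what these bounds must satisfy. Let $G\in\C$. A function $\mu:\{4,5,7,9,\ldots\}\to\mathbb{R}$ with $\mu(4)=0$ is \defi{suitable} for $G$ if, for every odd hole $H$ of $G$,
\begin{enumerate}[label=(S\arabic*)]
\item \label{S1} $\mu(|H|)\geq 1$, and
\item \label{S2} if a vertex has $k\geq 2$ sectors on $H$, of lengths $\ell_1,\ldots,\ell_k$, then $\sum_{i=1}^k\mu(\ell_i+2)\leq\mu(|H|)$.
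\end{enumerate}
Condition \ref{S2} also holds when $H$ is a square, since then $k=2$ and $\ell_1=\ell_2=2$. A function suitable for $G$ is suitable for all its induced subgraphs. Given a labelling $\varphi$, a hole $H$ is \defi{light} if $|\varphi(H)|\leq\mu(|H|)$, and $\varphi$ is \defi{light} if every hole is light. In particular, a light labelling has sum zero on every square.

In the next four lemmas, $G$ belongs to $\C$ and $\mu$ is suitable for $G$. We start with step \ref{step3}.

\begin{lemma} \label{lem:wheel}
Let $\varphi$ be a labelling of $G$, let $H$ be a hole, and let $w\notin H$ have at least two neighbors on $H$. If all sector holes of $w$ are light, then so is $H$.
\end{lemma}

\begin{proof}
Traverse each sector hole in the direction that agrees with $H$. Each edge from $w$ to $H$ is used once in each direction, so $\varphi(H)$ is the sum of the values of $\varphi$ on the sector holes. We conclude by \ref{S2}.
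\end{proof}

\begin{lemma} \label{lem:base}
If every odd hole of $G$ is dominating, then $G$ has a light labelling.
\end{lemma}

\begin{proof}
Let $y$ be a vertex. The graph $G\setminus N[y]$ has no triangle and no odd hole, so it has a bipartition $(V_0,V_1)$. Let $f$ be equal to 0 on $\{y\}\cup V_0$ and to 1 on $N(y)\cup V_1$. For an edge $st$ with $f(s)\neq f(t)$, set $\varphi(st)=f(t)-f(s)$. Every other edge joins some $s\in N(y)$ to some $t\in V_1$, and we set $\varphi(st)=1$ and $\varphi(ts)=-1$. For a hole $H$, the sum $\varphi(H)$ is then the number of steps of $H$ from $N(y)$ to $V_1$, minus the number of its steps from $V_1$ to $N(y)$.

Suppose that $H$ contains $y$, or contains at most one neighbor of $y$. Then $H$ has at most one step of each kind, so $|\varphi(H)|\leq 1$. If $H$ is a square, then $\varphi(H)=0$ by parity, and otherwise $H$ is light by \ref{S1}. Any other hole avoids $y$ and contains two neighbors of $y$, so it is light by Lemma~\ref{lem:wheel} with $w=y$.
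\end{proof}

We continue with step \ref{step4}.

\begin{lemma} \label{lem:glue}
Let $(A,S,B)$ be a tame separation of $G$. If $G_1=G[A\cup S]$ and $G_2=G[B\cup S]$ have light labellings, then so does $G$.
\end{lemma}

\begin{proof}
Let $\varphi_1$ and $\varphi_2$ be these labellings. If $|S|\leq 1$, their union is a light labelling of $G$. Otherwise, let $uv$ be as in the definition of a tame separation. The edges of $G[S]$ incident with $u$ or $v$ form a spanning tree $T$ of $G[S]$. Since all labels are odd, there is a function $h:V(G_2)\to 2\mathbb{Z}$ such that the labelling $\varphi_2(st)+h(t)-h(s)$ agrees with $\varphi_1$ on $T$. This change does not affect the sum on any cycle, so we may assume that $\varphi_1$ and $\varphi_2$ agree on $T$. Every other edge of $G[S]$ forms a square with three edges of $T$, and both labellings have sum zero on this square. So they agree on $G[S]$, and together they define a labelling $\varphi$ of $G$.

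Call a hole \defi{local} if it lies in $G_1$ or in $G_2$. Local holes are light, and a hole $H$ is local whenever $H\cap S$ is empty or connected. We check that every hole $H$ is light.

\begin{enumerate}
\item Suppose that $H$ contains both $u$ and $v$. Then $H\cap S$ consists of $u$, $v$ and some of their neighbors on $H$, so $H$ is local.

\item Suppose that $H$ contains exactly one of them, say $u$, and that $u$ is the only neighbor of $v$ on $H$. Then $H\cap S$ consists of $u$ and some of its neighbors on $H$, so $H$ is local.

\item Suppose that $H$ contains exactly one of them, say $u$, and that $v$ has at least two neighbors on $H$. Two sectors of $v$ end at $u$, and their sector holes are light by Case~1. The two neighbors of $u$ on $H$ are interior vertices of these sectors. Hence every other sector hole contains $v$, avoids $u$, and contains no neighbor of $u$ besides $v$. It is light by Case~2, with $u$ and $v$ exchanged. So $H$ is light by Lemma~\ref{lem:wheel}.

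\item Suppose that $H$ contains neither $u$ nor $v$. If $u$ or $v$ has at least two neighbors on $H$, then its sector holes are light by the previous cases, and Lemma~\ref{lem:wheel} applies. Otherwise we show that $H$ is local. If it is not, then $H\cap S$ consists of exactly two non-adjacent vertices $x\in N(u)$ and $z\in N(v)$. One of the two $xz$-paths of $H$ has its interior in $A$, and the other has its interior in $B$. Each of them forms with $xuvz$ a hole of length at least 5, so both have even length. Thus $H$ is an even hole, hence a square, and this square is excluded by the definition of a tame separation. \qedhere
\end{enumerate}
\end{proof}

\begin{lemma} \label{lem:exist}
The graph $G$ has a light labelling.
\end{lemma}

\begin{proof}
We use induction on the number of vertices. If $G$ has a tame separation, apply Lemma~\ref{lem:glue}. Otherwise, apply Lemmas~\ref{lem:structure} and~\ref{lem:base}.
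\end{proof}

Step \ref{step5} is the classical potential argument of \cite{Minty, GTZ}, which we include for completeness.

\begin{lemma} \label{lem:color}
Let $\rho\geq 2$, and let $G$ be a triangle-free graph with a labelling $\varphi$ such that $\rho|\varphi(H)|\leq|H|-2$ for every hole $H$. Then $\chi_c(G)<2+2/(\rho-1)$.
\end{lemma}

\begin{proof}
A chord splits a cycle $W$ into two shorter cycles $W_1$ and $W_2$, with $\varphi(W)=\varphi(W_1)+\varphi(W_2)$ and $|W|-2=(|W_1|-2)+(|W_2|-2)$. By induction, every cycle satisfies $\rho|\varphi(W)|\leq|W|-2$. Since there are finitely many cycles, there is a rational $\sigma>\rho$ such that $\sigma|\varphi(W)|\leq|W|$ for every cycle $W$. Choose positive integers $p,q$ with $p/q=2+2/(\sigma-1)$, so that $p=\sigma(p-2q)$.

Replace each edge by two opposite arcs. Let $k(st)=(\varphi(st)+1)/2$, which is an integer, and give the arc $st$ the weight $p\,k(st)-q$. A directed cycle $W$, including one of length 2, has weight
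\[ \tfrac12\bigl(p\,\varphi(W)+(p-2q)|W|\bigr)=\tfrac{p-2q}{2}\bigl(\sigma\varphi(W)+|W|\bigr)\geq 0\ . \]
So we can define $h(t)$ as the minimum weight of a directed walk ending at $t$, and then $h(t)-h(s)\leq p\,k(st)-q$ for every arc $st$. Applying this to both arcs of an edge, and using $k(ts)=1-k(st)$, we get
\[ p\,(k(st)-1)+q\ \leq\ h(t)-h(s)\ \leq\ p\,k(st)-q\ . \]
Hence $h$ modulo $p$ is a $(p,q)$-coloring, and $p/q<2+2/(\rho-1)$.
\end{proof}

It remains to choose $\mu$. Recall that on an odd hole, a multiple vertex has an odd number of odd sectors, and that all its other sectors have length 2.

\begin{proof}[Proof of Theorem \ref{th:main}]
Set $\mu(m)=(m-3)/(g-3)$ for odd $m\geq 5$. Condition \ref{S1} holds since every odd hole has length at least $g$. For \ref{S2}, suppose that $j$ of the $k$ sectors are odd. Then
\[ (g-3)\sum_{i=1}^k\mu(\ell_i+2)=\sum_{\ell_i\text{ odd}}(\ell_i-1)=|H|-j-2(k-j)\leq|H|-3\ , \]
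because either $j\geq 3$, or $j=1$ and $k-j\geq 1$. So $\mu$ is suitable for $G$, and Lemma~\ref{lem:exist} gives a light labelling. Lemma~\ref{lem:color} with $\rho=g-3$ yields $\chi_c(G)<2+2/(g-4)$. The choice $g=5$ is always allowed, and gives $\chi_c(G)<4$ and $\chi(G)\leq 4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
By Lemma~\ref{lem:exist} and Lemma~\ref{lem:color} with $\rho=3$, it is enough to find a suitable function $\mu$ with $3\mu(m)\leq m-2$ for all $m$.

Suppose first that $G$ has no induced $\Theta$. Set $\mu(5)=1$, and $\mu(m)=(m-4)/3$ for odd $m\geq 7$. Condition \ref{S1} is clear. If $k=2$, the sectors have lengths 2 and $|H|-2$, and \ref{S2} is an equality. If $k\geq 3$, then $|H|\geq 7$. Two consecutive sectors of length 3 would give an induced $\Theta$, so at least two sectors have length different from 3. Now $3\mu(\ell+2)$ equals $\ell$ when $\ell=3$, and $\ell-2$ for every other sector length $\ell$. Hence $3\sum_i\mu(\ell_i+2)\leq|H|-4$, which is \ref{S2}.

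Suppose now that $G$ has no hole of length divisible by 3. For odd $m\geq 5$, let $\mu(m)$ be the largest odd integer $r$ with $3r\leq m-2$. Condition \ref{S1} is again clear. In \ref{S2}, the sum $r=\sum_i\mu(\ell_i+2)$ is an odd integer, and $3r\leq\sum_i\ell_i=|H|$. Since $|H|$ is odd and not divisible by 3, we have $3r\leq|H|-2$, that is, $r\leq\mu(|H|)$.
\end{proof}

\section*{Concluding remark}

The maximum chromatic number in $\C$ is now known to be 3 or 4, and the case $\ell=2$ of the conjecture of Wu, Xu and Xu remains open. The loss in our proof is in Lemma~\ref{lem:wheel}, where we allow the sums on all sector holes to have the same sign. For instance, a 9-hole cut by a vertex into three sectors of length 3 may receive the sum 3. In Lemma~\ref{lem:glue} one is free to replace $\varphi_2$ by $-\varphi_2$, but we were not able to make these choices consistently for all holes. We conjecture that every graph of $\C$ has a labelling with sum 0 on every square and $\pm1$ on every odd hole. By Lemma~\ref{lem:color}, this would give $\chi_c(G)<3$ for every $G\in\C$.

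\end{document}
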